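\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\kernel}{\textsc{max-kernel-po}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Dn}{\operatorname{Dn}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Maximum Stable Matching with Matroids Beyond Interval Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cs\'aji, Kir\'aly and Yokoi gave a $1.5$-approximation for the maximum matroid kernel problem when both preference relations are interval orders, and suggested that nontrivial approximation may end with this class. We show that it does not, and determine where it ends. Call the largest number of pairwise incomparable up-sets of a partial order its up-width; the orders of up-width one are the interval orders. If one preference relation is an interval order and the other has up-width $k$, then $k$ runs of the matroidal Gale--Shapley algorithm achieve the ratio
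\[
2-\frac{2}{2k^2+k+1}.
\]
For every $k$, this ratio is optimal in the independence oracle model, without any complexity assumption. For classes of orders closed under deletion and duplication of elements, there is no other nontrivial case in which a constant ratio below $2$ is possible. For bipartite matchings, we obtain the better ratio $2-\frac1{k+1}$ under a weaker assumption, and show that it equals the integrality gap.
\end{abstract}

\section{Introduction}

In the stable marriage problem of Gale and Shapley \cite{GS}, all stable matchings have the same size. This remains true in Fleiner's generalization \cite{Fl01,Fl03}, where each side of the market is constrained by a matroid and the stable solutions are called matroid kernels. Once some alternatives are allowed to be incomparable, the sizes of kernels can differ by a factor of two, and finding a largest one is NP-hard \cite{IMMM}. An arbitrary kernel is a $2$-approximation, so the question is for which preferences one can do better.

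Cs\'aji, Kir\'aly and Yokoi \cite{CKY} achieved the ratio $1.5$ for arbitrary matroids with interval orders on both sides. They also showed that general partial orders admit no constant ratio below $2$ under the Unique Games Conjecture (UGC). This led them to suggest that interval orders may be the right limit for nontrivial approximation.

The purpose of this paper is to locate the limit exactly. We extend their theorem to a hierarchy of preference classes whose first level is the class of interval orders. We then prove that the ratio obtained at each level is optimal, and that the hierarchy contains all the nontrivial cases in which the factor $2$ can be beaten.

\subsection{Basic definitions}

\subsubsection*{Partial orders and up-width.}
All partial orders are strict and finite, and $[k]=\{1,\dots,k\}$. For a partial order $\succ$ on $S$, the \emph{up-set} and the \emph{down-set} of an element $e$ are
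\[
\Up(e)=\{f\in S: f\succ e\},\qquad \Dn(e)=\{f\in S: e\succ f\}.
\]
These symbols inherit any subscript of $\succ$. The order is an \emph{interval order} if it has no induced $2+2$, that is, no two mutually incomparable two-element chains. Equivalently, its up-sets form a chain under inclusion.

The \emph{up-width} of $\succ$ is the largest number of up-sets none of which contains another. By Dilworth's theorem \cite{Dil}, it is also the least $k$ for which $S$ can be partitioned into $S_1,\dots,S_k$ so that the up-sets of the elements of each $S_j$ form a chain. Such a partition can be computed by bipartite matching.

Every order of width at most $k$ has up-width at most $k$. So does every disjoint union of $k$ interval orders. The latter describes an agent who sorts the alternatives into $k$ categories and compares them, possibly with ties or thresholds, only within a category.

\subsubsection*{Matroid kernels.}
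A \emph{partially ordered matroid} $M=(S,\cI,\succ)$ is a matroid together with a partial order on its ground set. We write $r$ and $\cl$ for rank and closure. An independent set $A$ \emph{dominates} $e\in S$ in $M$ if
\[
e\in\cl(A\setminus\Dn(e)).
\]
This always holds for $e\in A$. For $e\notin A$, it says that $A+e$ is dependent and that there is no $f\in A$ with $e\succ f$ and $A-f+e\in\cI$.

Let $M_i=(S,\cI_i,\succ_i)$ for $i=1,2$. An \emph{$(M_1,M_2)$-kernel} is a common independent set that dominates each element of $S$ in at least one of $M_1,M_2$. The problem \kernel\ asks for a largest kernel. The orders are given explicitly and the matroids by independence oracles. We use Fleiner's theorem \cite{Fl01,Fl03}: if both orders are total, then a kernel exists and can be found in polynomial time with $O(|S|^2)$ oracle calls.

\subsection{Our contribution}

For $k\geq1$, let
\[
\rho_k=\frac{2k(2k+1)}{2k^2+k+1}=2-\frac{2}{2k^2+k+1}.
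\]
The first values are $\rho_1=\frac32$, $\rho_2=\frac{20}{11}$ and $\rho_3=\frac{21}{11}$.

\begin{theorem}\label{thm:main}
If $\succ_1$ is an interval order and $\succ_2$ has up-width at most $k$, then one can find an $(M_1,M_2)$-kernel of size at least $1/\rho_k$ times the maximum. The algorithm is deterministic, runs in polynomial time, and makes $O(k|S|^2)$ oracle calls.
\end{theorem}

The case $k=1$ is the main theorem of \cite{CKY}. As in that paper, the result applies to many-to-many markets in which every agent has its own matroid and its own order. On each side, take the direct sum of the matroids and place the orders one above another. Up-sets belonging to different agents are then nested, so the up-width of a side is the largest up-width of one of its agents.

Call a ratio \emph{unattainable} for a family of instances if every randomized algorithm that achieves it with probability at least $\frac12$ on each instance needs $2^{\Omega(|S|^{1/6})}$ oracle calls in the worst case, for infinitely many values of $|S|$. Our second result is that $\rho_k$ is the exact threshold.

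\begin{theorem}\label{thm:tight}
For every $k\geq1$, every constant ratio below $\rho_k$ is unattainable for the instances of Theorem~\ref{thm:main}. This holds even if $M_1$ is a totally ordered partition matroid and $M_2$ is a transversal matroid.
\end{theorem}

The assumptions of Theorem~\ref{thm:main} are also necessary. A \emph{twin} of $e$ is a new element with the same up-set and down-set as $e$. Call a class of partial orders \emph{closed} if it is closed under isomorphism, deleting elements, and adding twins. Weak orders, semiorders, interval orders, and orders of up-width at most $k$ form closed classes.

\begin{theorem}\label{thm:dichotomy}
Let $\cP_1,\cP_2$ be closed classes, neither consisting only of antichains, and consider \kernel\ with $\succ_i$ in $\cP_i$ for $i=1,2$. If one class consists of interval orders and the other has bounded up-width, then some constant ratio below $2$ can be achieved in polynomial time. In every other case, all constant ratios below $2$ are unattainable.
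\end{theorem}

The excluded case is easy. If $\succ_1$ is an antichain, choose weights that increase strictly along $\succ_2$. Then a heaviest common independent set among those of maximum size is a kernel.

In Section~\ref{sec:marriage}, we turn to bipartite matchings. There we obtain the ratio $2-\frac1{k+1}$ relative to the natural linear program, and show that this is its integrality gap. This ratio is smaller than $\rho_k$ for every $k\geq2$. Our query lower bounds do not apply to this explicit setting, and we do not prove a matching hardness result for it.

\subsection{Related work}

For stable marriage with ties, the ratio $1.5$ is due to McDermid \cite{McD}, and linear-time algorithms were given by Paluch \cite{Pal} and Z.~Kir\'aly \cite{Kir}. Yokoi \cite{Yok} expressed Kir\'aly's approach as a single run of the Gale--Shapley algorithm on three parallel copies of each edge, and extended it to laminar constraints. Cs\'aji, T.~Kir\'aly and Yokoi \cite{CKY} extended it further to all matroids and to interval orders. Each of our $k$ runs is an adaptation of their construction. The new ingredient in the analysis is a comparison between different runs.

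The same authors later obtained the ratio $1.5$ in a model with critical agents, free edges and edge-dependent blocking thresholds \cite{Csa,CKY25}. In that model each agent evaluates its edges on one numerical scale, so it extends the problem in a different direction from ours.

On the negative side, \cite{CKY} shows under UGC that $1.5$ is optimal for interval orders, using a result of Askalidis et al.\ \cite{Ask}, and that $2$ is optimal for general orders. The latter reduction has orders of up-width two on both sides. Our lower bounds use the standard method of hiding a random low-rank set from an oracle algorithm, as in Goemans et al.\ \cite{GHIM} and Svitkina and Fleischer \cite{SF}. The idea of letting an LP solution guide a proposal algorithm, used in Section~\ref{sec:marriage}, comes from the work of Iwama, Miyazaki and Yanagisawa \cite{IMY} on one-sided ties.

\section{Two rank inequalities for ordered matroids}

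Our main tool compares kernels that arise from different orders on the second matroid. Roughly speaking, if each of them has only half the size of a common independent set $B$, then a $\frac1{k+1}$ fraction of $B$ is spanned by none of them in the first matroid.

\begin{theorem}\label{thm:compare}
Let $M_1$ be a totally ordered matroid on $S$, and let $M_{2,1},\dots,M_{2,k}$ be obtained by putting $k$ total orders on one matroid $(S,\cI_2)$. Let $A_j$ be an $(M_1,M_{2,j})$-kernel for $j\in[k]$, and let $B$ be a common independent set. Put
\[
B_0=B\setminus\bigcup_{j=1}^k\cl_1(A_j),\qquad \Delta=\sum_{j=1}^k\bigl(2|A_j|-|B|\bigr).
\]
Then $|B|\leq (k+1)|B_0|+k\Delta$.
\end{theorem}

\begin{proof}
Let $G=\bigcup_j\cl_1(A_j)$ and $F=\bigcap_j\cl_2(A_j)$. We first show that
\begin{equation}\label{eq:uncross}
r_1(G)+r_2(F)\leq |B|+\Delta.
\end{equation}
Call $(X,Y)$ a \emph{cover} if $X\cup Y=S$, and call $r_1(X)+r_2(Y)-|B|$ its \emph{excess}. The excess is nonnegative because $B$ is a common independent set. If $(X,Y)$ and $(X',Y')$ are covers, then so are $(X\cup X',Y\cap Y')$ and $(X\cap X',Y\cup Y')$. By submodularity, the excess of $(X\cup X',Y\cap Y')$ is therefore at most the sum of the excesses of the two original covers. Since $A_j$ is a kernel, $(\cl_1(A_j),\cl_2(A_j))$ is a cover, and its excess is $2|A_j|-|B|$. Combining these $k$ covers gives \eqref{eq:uncross}.

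Next we show that
\begin{equation}\label{eq:greedy}
r_1(G)\leq k\,r_2(F).
\end{equation}
Let $R=\bigcup_jA_j$, and let $J=\{e\in R: e\notin\cl_1(R\cap\Up_1(e))\}$ be the greedy base of $R$ in $M_1$. Then $|J|=r_1(R)=r_1(G)$. An element $e\in J\setminus A_j$ is not dominated by $A_j$ in $M_1$, so it is dominated in $M_{2,j}$ and lies in $\cl_2(A_j)$. Hence $J\subseteq F$. Each $J\cap A_j$ belongs to $\cI_2$ and thus has at most $r_2(F)$ elements, which proves \eqref{eq:greedy}.

Finally, $|B|-|B_0|=|B\cap G|\leq r_1(G)$. Together with \eqref{eq:uncross} and \eqref{eq:greedy}, this gives
\[
(k+1)(|B|-|B_0|)\leq k\bigl(r_1(G)+r_2(F)\bigr)\leq k(|B|+\Delta).\qedhere
\]
\end{proof}

The second inequality plays the role that the basis exchange theorem plays in \cite{CKY}. It requires nested up-sets only for the elements being counted.

\begin{lemma}\label{lem:count}
Let $B$ be an independent set of a partially ordered matroid, and let $X\subseteq B$ be such that the up-sets of its elements form a chain. Suppose that $A',A''\subseteq S$ satisfy
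\[
f\in\cl\bigl(A'\cup(A''\cap\Up(f))\bigr)\qquad\text{for every }f\in X.
\]
Let $H$ be the set of elements of $A''$ not dominated by $B$. Then $|X|\leq|A'|+|H|$.
\end{lemma}

\begin{proof}
Write $X=\{f_1,\dots,f_q\}$ with $\Up(f_1)\subseteq\dots\subseteq\Up(f_q)$, and let $Z=A'\cup H\cup(B\setminus X)$. We prove $f_p\in\cl(Z)$ by induction on $p$. It suffices to show that every $a\in(A''\setminus H)\cap\Up(f_p)$ lies in $\cl(Z)$. Such an $a$ is preferred to all of $f_p,\dots,f_q$ and is dominated by $B$. Therefore
\[
a\in\cl(B\setminus\Dn(a))\subseteq\cl\bigl((B\setminus X)\cup\{f_1,\dots,f_{p-1}\}\bigr)\subseteq\cl(Z).
\]
It follows that $B\subseteq\cl(Z)$, so $|B|\leq|Z|\leq|A'|+|H|+|B|-|X|$.
\end{proof}

\section{Matroid kernel algorithm with bounded up-width}\label{sec:alg}

In this section we prove Theorem~\ref{thm:main}. Fix a partition $S_1,\dots,S_k$ of $S$ such that $\{\Up_2(f):f\in S_j\}$ is a chain for each $j$.

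\subsection{Description of the algorithm}\label{sec:description}

In both matroids, replace each $e\in S$ by three parallel copies $x_e,y_e,z_e$. Let $S^*$ be the new ground set and let $\pi:S^*\to S$ be the projection.

By transitivity, an up-set contains everything above each of its members. Hence, given a chain of up-sets, there is a linear extension in which all of them are initial segments: list the smallest set, then the successive differences, then the remaining elements, each group in an order consistent with the partial order. We use this to define total orders on $S^*$, written from best to worst.

\begin{itemize}
\item To obtain $\succ_1^*$, list the $y$-copies along a linear extension of $\succ_1$ in which every $\Up_1(f)$ is an initial segment. Insert each $x_f$ so that the $y$-copies preceding it are exactly those of $\Up_1(f)$. Append the $z$-copies in any order.
\item To obtain $\succ_{2,j}^*$, list the $y$-copies along a linear extension of $\succ_2$ in which $\Up_2(f)$ is an initial segment for every $f\in S_j$. Insert each $z_f$ with $f\in S_j$ so that the $y$-copies preceding it are exactly those of $\Up_2(f)$. Append all remaining copies in any order.
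\end{itemize}

Denote the resulting totally ordered matroids by $M_1^*$ and $M_{2,j}^*$. The algorithm is as follows.
\begin{enumerate}
\item For each $j\in[k]$, compute an $(M_1^*,M_{2,j}^*)$-kernel $A_j^*$ by Fleiner's algorithm.
\item Return a largest one of the sets $A_j=\pi(A_j^*)$.
\end{enumerate}
The running time and the number of oracle calls are as stated in Theorem~\ref{thm:main}. It is important that $\succ_1^*$ is the same in all runs.

\begin{lemma}\label{lem:stable}
Each $A_j$ is an $(M_1,M_2)$-kernel.
\end{lemma}

\begin{proof}
Clearly $A_j$ is a common independent set. Let $e\in S$. For some side $i\in\{1,2\}$, the copy $y_e$ is spanned by those members of $A_j^*$ that do not come after $y_e$ in the order of side $i$. By construction, all copies of the elements of $\Dn_i(e)$ come after $y_e$. Hence $e\in\cl_i(A_j\setminus\Dn_i(e))$.
\end{proof}

\subsection{Proof of $\rho_k$-approximation}

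Let $B$ be a largest $(M_1,M_2)$-kernel. The $j$th run controls the part of $B$ that lies in $S_j$.

\begin{lemma}\label{lem:run}
For every $j\in[k]$, we have $|(B\cap S_j)\setminus\cl_1(A_j)|\leq 2|A_j|-|B|$.
\end{lemma}

\begin{proof}
Partition $A_j$ into $A^x,A^y,A^z$ according to which copy lies in $A_j^*$. Let $H_i$ be the set of elements of $A^y$ that $B$ does not dominate in $M_i$. As $B$ is a kernel, $H_1\cap H_2=\emptyset$.

Let $f\in B\setminus\cl_2(A_j)$. Then $A_j^*$ must dominate $x_f$ in $M_1^*$. Only $x$-copies and the $y$-copies of $\Up_1(f)$ precede $x_f$, so $f\in\cl_1(A^x\cup(A^y\cap\Up_1(f)))$. Since $\succ_1$ is an interval order, Lemma~\ref{lem:count} applies, and we obtain
\[
|B|-|A_j|\leq|B\setminus\cl_2(A_j)|\leq|A^x|+|H_1|.
\]
Similarly, if $f\in(B\cap S_j)\setminus\cl_1(A_j)$, then $A_j^*$ must dominate $z_f$ in $M_{2,j}^*$, and therefore $f\in\cl_2(A^z\cup(A^y\cap\Up_2(f)))$. The up-sets of these elements form a chain, so Lemma~\ref{lem:count} gives
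\[
|(B\cap S_j)\setminus\cl_1(A_j)|\leq|A^z|+|H_2|.
\]
The sets $A^x,H_1,H_2,A^z$ are disjoint subsets of $A_j$. Adding the two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B_0=B\setminus\bigcup_j\cl_1(A_j)$ and $\Delta=\sum_j(2|A_j|-|B|)$. Apply Theorem~\ref{thm:compare} to the kernels $A_j^*$ and the common independent set $\{y_f:f\in B\}$. A copy of $f$ is spanned by $A_j^*$ exactly when $f$ is spanned by $A_j$, so we get $|B|\leq(k+1)|B_0|+k\Delta$. Summing Lemma~\ref{lem:run} over $j$ gives $|B_0|\leq\Delta$. Thus the output $A$ satisfies
\[
|B|\leq(2k+1)\Delta\leq k(2k+1)\bigl(2|A|-|B|\bigr),
\]
which rearranges to $|B|\leq\rho_k|A|$.
\end{proof}

\section{Inapproximability in the oracle model}

\subsection{Hiding a kernel}

Each of our lower bounds uses a fixed \emph{reference instance}, in which all kernels are small, and a random \emph{planted instance}, which has a large kernel. The two have the same ground set and the same orders.

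\begin{lemma}\label{lem:hide}
Suppose that every kernel of the reference instance has size at most $n$, and that each fixed query is answered differently in the two instances with probability at most $p$. Then an algorithm making at most $q$ queries finds a kernel of size greater than $n$ in the planted instance with probability at most $(q+O(|S|^2))p$.
\end{lemma}

\begin{proof}
With $O(|S|^2)$ further queries, the algorithm can test whether its output is a kernel. Fix its random bits and consider the sequence of queries it makes on the reference instance. Except with the stated probability, the planted instance gives the same answers to all of them. The output and the result of the test are then the same in both instances.
\end{proof}

The following conventions hold throughout this section. The integer $N$ tends to infinity, $h=\lceil N^{2/3}\rceil$, and all other parameters are constants. We always have $|S|=\Theta(N^2)$, so it suffices to prove $p=2^{-\Omega(N^{1/3})}$.

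Our matroids are transversal. Each element may use certain \emph{slots}, and a set is independent if its elements can be placed in distinct slots. The planted instance is obtained by withdrawing some slots from some elements. Consequently, only a set that is independent in the reference instance can distinguish the two.

Some elements will be \emph{marked} at random, in such a way that any $s$ given elements are all marked with probability at most $N^{-s}$. Taking $s=\lceil h/4\rceil$ and using $\binom{O(N)}{s}N^{-s}\leq O(1)^s/s!$, we see that
\begin{equation}\label{eq:marks}
\text{a fixed set of size $O(N)$ has at least $h/4$ marked elements with probability $2^{-\Omega(h)}$.}
\end{equation}
A \emph{bundle} is a set of $N$ elements, exactly one of which is marked. The choices are uniform and independent for different bundles.

\subsection{Optimality of the ratio $\rho_k$}

We now prove Theorem~\ref{thm:tight}. We build a market with $k$ colours that has only small solutions whenever one colour receives priority over all the others. We then join many copies of this market by a few shared slots, which force such a priority in almost every copy. In the planted instance, hidden elements fill the shared slots and thereby separate the copies.

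\subsubsection*{The reference instance.}
Fix an integer $m$, and let $N$ be divisible by $k!$. Put
\[
\nu_s=(2k-1)N\frac{(k-s)!}{k!}\quad(0\leq s\leq k),\qquad
d_\emptyset=2kN,\qquad d_T=|T|!\,\nu_{|T|}\quad(\emptyset\neq T\subseteq[k]).
\]
There is one \emph{market} for each $t\in[m]^k$, and each market has one \emph{cell} for each $T\subseteq[k]$. The cell $T$ has $d_T$ \emph{main slots} and $h$ \emph{key slots}. In addition, every two distinct cells of the whole instance share one slot, called their \emph{link}. We charge each link to one of its two cells.

Every element belongs to one cell. In $M_2$, it may use all main slots, key slots and links of that cell. Every element also belongs to the list of one \emph{agent}. The matroid $M_1$ allows at most one element of each agent, and the total order $\succ_1$ is the concatenation of the lists.

An element is \emph{strong}, \emph{neutral}, \emph{weak}, or a \emph{key}. Keys have no colour, and every other element has a colour in $[k]$. Each market has the following agents. Their lists are written from best to worst, with each bundle in a fixed order.
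\begin{itemize}
\item For every sequence $\sigma=(\sigma_1,\dots,\sigma_s)$ of $s\geq1$ distinct colours, there are $\nu_s$ \emph{regular agents} of type $\sigma$. For $\ell\in[s]$, the $\ell$th element of such an agent is strong, has colour $\sigma_\ell$, and lies in the cell $\{\sigma_1,\dots,\sigma_{\ell-1}\}$. The list ends with a weak element of colour $\sigma_1$ in the cell $\{\sigma_1,\dots,\sigma_s\}$.
\item For every colour $i$, there are $N$ \emph{special agents}. Each has a bundle of neutral elements followed by one strong element, all of colour $i$ and in the cell $\emptyset$.
\item For every colour $i$, there are $N$ \emph{outer agents}. Each has a bundle of weak elements of colour $i$ in the cell $\emptyset$.
\item Every cell has one \emph{key agent} for each of its key slots and each link charged to it. Each of these $O(h)$ agents has a bundle of keys in that cell.
\end{itemize}

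Let $t(e)$ be the market of $e$. We set $e\succ_2f$ if and only if $e$ is strong, $e$ and $f$ have the same colour $i$, and
\[
t_i(e)<t_i(f),\qquad\text{or}\qquad t_i(e)=t_i(f)\text{ and $f$ is weak}.
\]
This is a partial order. The up-sets of the elements of one colour form a chain, and keys have empty up-sets, so the up-width is at most $k$.

We record three counts for a single market. For $j\notin T$, let $C(T,j)$ be the set of agents that have a strong element of colour $j$ in the cell $T$. The number of regular agents whose type begins with a given sequence of length $s+1$ is
\[
\sum_{\ell=s+1}^k\frac{(k-s-1)!}{(k-\ell)!}\,\nu_\ell=\nu_s.
\]
Summing over the orderings of $T$, and adding the $N$ special agents when $T=\emptyset$, we get
\begin{equation}\label{eq:C}
|C(T,j)|=d_T.
\end{equation}
For each $s\geq1$, the numbers $d_T$ with $|T|=s$ are equal and sum to $(2k-1)N$. A fraction $(k-s)/k$ of these sets avoid a given colour $i$. Hence
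\begin{equation}\label{eq:sizes}
\mu:=\sum_Td_T=k(2k+1)N,\qquad n_0:=\sum_{T\not\ni i}d_T=\frac{2k^2+k+1}{2}N.
\end{equation}
Note that $\mu$ is the number of agents in a market other than key agents, and that $\mu/n_0=\rho_k$.

\begin{lemma}\label{lem:reference}
Every kernel of the reference instance has size at most $m^kn_0+k^2m^{k-1}\mu+O(h)$.
\end{lemma}

\begin{proof}
Fix a kernel $A$ and a placement of its elements in distinct slots. An agent \emph{holds} the element of $A$ on its list, if there is one. A strong element is \emph{wanted} if its agent holds nothing or holds a later element. A wanted element must be dominated in $M_2$, so all slots that it may use are occupied. In particular, a cell $T$ with a wanted element contains at least $d_T$ elements of $A$. Every cell $T$ contains at most $d_T+O(h)$ elements of $A$, of which $O(h)$ are keys.

For distinct colours $i,j$, call a cell an \emph{$(i,j)$-cell} if it contains an element of $A$ of colour $i$ and a wanted element of colour $j$. A market is \emph{bad} if, for some $i\neq j$, it has both an $(i,j)$-cell and a $(j,i)$-cell, possibly the same cell. Otherwise it is \emph{good}.

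\begin{claim}\label{cl:bad}
At most $k^2m^{k-1}$ markets are bad.
\end{claim}

\begin{proof}
Suppose that $t$ and $t'$ are both bad for the pair $\{i,j\}$, with $t_j<t'_j$ and $t'_i<t_i$. Take an $(i,j)$-cell $v$ of $t$, containing $f\in A$ of colour $i$ and a wanted element $e$ of colour $j$. Take a $(j,i)$-cell $v'$ of $t'$, containing $f'\in A$ of colour $j$ and a wanted element $e'$ of colour $i$. Then $e\succ_2f'$ and $e'\succ_2f$.

The link between $v$ and $v'$ is occupied. By symmetry, assume that its occupant $g$ belongs to $v'$. Remove $f'$, move $g$ to the slot of $f'$ if $g\neq f'$, and place $e$ in the link. This shows that $A-f'+e\in\cI_2$, although $e$ is dominated in $M_2$, a contradiction.

Thus, among the markets that are bad for $\{i,j\}$, the sum $t_i+t_j$ determines $(t_i,t_j)$. There are at most $(2m-1)m^{k-2}$ such markets, and there are $\binom k2$ pairs.
\end{proof}

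Now fix a good market. For each colour $j$, every agent in $C(\emptyset,j)$ either holds an element of colour $j$ in the cell $\emptyset$ or has a wanted element of that colour there. By \eqref{eq:C}, this cell therefore contains at least $2kN$ elements of $A$. For large $N$, at least $N$ of them have the same colour, say $i$. For any $j\neq i$, at most $(2k-1)N+O(h)<|C(\emptyset,j)|$ of them have colour $j$, so the cell has a wanted element of colour $j$. Hence $\emptyset$ is an $(i,j)$-cell for every $j\neq i$. As the market is good, it has no $(j,i)$-cell for any $j\neq i$.

\begin{claim}\label{cl:fill}
For every $T\not\ni i$, all but $O(h)$ agents of $C(T,i)$ hold an element in the cell $T$. Consequently, only $O(h)$ agents outside $C(T,i)$ hold an element there.
\end{claim}

\begin{proof}
The second statement follows from the first by \eqref{eq:C}. We prove the first by induction on $|T|$.

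Suppose that the cell $T$ has a wanted element $e$ of colour $i$. Then it contains at least $d_T$ elements of $A$, and none of them has a colour $j\neq i$. None of them is a weak element of colour $i$ either, because $e$ is preferred to such an element and could take its slot. Apart from $O(h)$ keys, they are thus strong or neutral elements of colour $i$. These belong to agents of $C(T,i)$, as required.

Suppose now that the cell has no wanted element of colour $i$. Then each agent of $C(T,i)$ holds its strong element in this cell or an earlier element. If the held element is not in the cell $T$, then the agent is regular and the element is in a cell $T'\subsetneq T$. The agent is not in $C(T',i)$, because $i$ occurs only once in its type. By induction, there are $O(h)$ such agents.
\end{proof}

By \eqref{eq:sizes}, the cells $T\not\ni i$ together contain at most $n_0+O(h)$ elements of $A$. In a cell $T\ni i$, an element of $A$ other than a key belongs to a regular agent whose type contains $i$. This agent lies in $C(T',i)$ for some $T'\not\ni i$, and is one of the exceptions in Claim~\ref{cl:fill}. So a good market contains at most $n_0+O(h)$ elements of $A$. A bad market has $\mu+O(h)$ agents, and the lemma follows from Claim~\ref{cl:bad}.
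\end{proof}

\subsubsection*{The planted instance.}
In each market, divide the main slots of the cell $\emptyset$ into a set $P$ of size $kN$ and sets $R_1,\dots,R_k$ of size $N$. Every element keeps the key slots and links of its cell. The use of main slots is restricted in the following four cases.
\begin{itemize}
\item A marked key may use none of them.
\item A marked neutral element may use only $P$.
\item A marked weak element of colour $i$ may use only $R_i$.
\item A strong element of colour $i$ in the cell $\emptyset$ that belongs to a regular agent may not use $R_i$.
\end{itemize}

\begin{lemma}\label{lem:planted}
The planted instance always has a kernel of size at least $m^k\mu$.
\end{lemma}

\begin{proof}
Let $B$ consist of all marked elements and the weak elements of the regular agents. It contains exactly one element of each agent. The marked keys can be placed so as to fill all key slots and links. In each market, the marked neutral elements fill $P$, and the marked weak elements of colour $i$ fill $R_i$. The $d_T$ weak elements of each cell $T\neq\emptyset$ fill its main slots. Thus $B$ is a base of both matroids.

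An element that is not strong has an empty down-set in $\succ_2$, so it is dominated in $M_2$. The strong element of a special agent is dominated in $M_1$. It remains to consider a strong element $e$ of a regular agent, say of colour $j$ in a cell $T\not\ni j$. Let $B'$ consist of all marked keys, together with the elements of $B$ in the cell of $e$ other than weak elements of colour $j$. Then $B'\cap\Dn_2(e)=\emptyset$.

If $T\neq\emptyset$, the weak elements of the cell have colours in $T$, so $B'$ fills all its main slots. If $T=\emptyset$, then $B'$ fills all its main slots outside $R_j$, and no element of $B'+e$ may use $R_j$. In both cases, only $|B'|$ slots are available to the elements of $B'+e$. Hence $e\in\cl_2(B')$, and $e$ is dominated in $M_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $X$ be independent in the reference matroid $M_2$, so that $|X|=O(N)$. We claim that if $X$ has at most $h$ marked elements, then it is also independent in the planted matroid.

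Start with a placement of $X$ in the reference instance, and leave the occupants of the links where they are. In a cell $T$, at most $d_T+h$ elements remain. Place $h$ of them, including all marked ones, in the key slots; if fewer than $h$ remain, place them all there. This leaves at most $d_T$ unmarked elements for the main slots. They are unrestricted unless $T=\emptyset$. In that cell, the restricted elements of colour $i$ number at most $(2k-1)N$, and they may use $(2k-1)N$ main slots. A set that contains an unrestricted element, or restricted elements of two colours, has all main slots available. So Hall's condition holds, and the claim follows.

By \eqref{eq:marks}, Lemma~\ref{lem:hide} now applies with $p=2^{-\Omega(h)}$. As $N\to\infty$, the quotient of the bounds in Lemmas~\ref{lem:planted} and~\ref{lem:reference} tends to $(1/\rho_k+k^2/m)^{-1}$. This is arbitrarily close to $\rho_k$ when $m$ is large.
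\end{proof}

\subsection{Hardness of $(2-\delta)$-approximation in the remaining cases}

A \emph{blow-up} of a poset $Q$ is obtained by labelling the elements of a set with elements of $Q$, and comparing two elements as their labels are compared. A closed class that contains $Q$ contains all its blow-ups. The preferences in the first construction follow the integrality gap example of \cite{CKY}.

\begin{proposition}\label{prop:two}
Every constant ratio below $2$ is unattainable when both orders are blow-ups of $2+2$.
\end{proposition}

\begin{proof}
The ground set consists of eight disjoint sets $X_c$, $Z_d$, $Y_{cd}$ $(c,d\in[2])$, each of size $N^2$. Let $X,Z,Y$ be the respective unions. Write $2+2$ as $a_1\succ b_1$, $a_2\succ b_2$. For $\succ_1$, label $Y_{cd}$ with $a_c$, $X_c$ with $b_c$, and $Z$ with $b_1$. For $\succ_2$, label $Y_{cd}$ with $a_d$, $Z_d$ with $b_d$, and $X$ with $b_1$.

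In the reference instance, a set is independent in $M_1$ if it has at most $2N+h$ elements in $X\cup Y$. It is independent in $M_2$ if it has at most $2N+h$ elements in $Y\cup Z$. Suppose that a kernel $A$ contains both some $x\in X_c$ and some $z\in Z_d$. Any $y\in Y_{cd}\setminus A$ can replace $x$ in $M_1$ and $z$ in $M_2$, and satisfies $y\succ_1x$ and $y\succ_2z$. This is impossible, so every kernel avoids $X$ or $Z$ and has size at most $2N+h$.

For the planted instance, mark $N$ elements in each of $X_1,X_2,Z_1,Z_2$ and $h$ elements in $Y$, choosing the five subsets uniformly and independently. Also give each element of $Y$ a \emph{side}, $1$ or $2$, by a fair coin. In $M_1$, the elements of $Z$ keep their private slots. The $2N+h$ slots for $X\cup Y$ are divided into $P_1,P_2$ of size $N$ and $K$ of size $h$. We confine the marked elements of $Y$ to $K$, the marked elements of $X_c$ to $K\cup P_c$, and the unmarked elements of $Y_{cd}$ with side $1$ to $K\cup P_{3-c}$. Define $M_2$ symmetrically, using $Z$, the index $d$, and side $2$.

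The set $B$ of the $4N+h$ marked elements is a base of both matroids. The elements of $X$ and $Z$ are minimal in both orders, so they are dominated. An unmarked $y\in Y_{cd}$ with side $1$ is spanned in $M_1$ by the marked elements of $Y\cup X_{3-c}$, none of which lies in $\Dn_1(y)$. Side $2$ is symmetric. Hence $B$ is a kernel.

Finally, fix $I\subseteq X\cup Y$ with $|I|\leq2N+h$. By \eqref{eq:marks} and Hoeffding's inequality, with probability $1-2^{-\Omega(N^{1/3})}$ it has fewer than $h/4$ marked elements and at most $N+3h/4$ elements with side $1$. Then at most $N+h$ of its elements are confined, and at most $h$ are confined to $K$. By Hall's theorem, $I$ is independent in the planted $M_1$. The same argument works for $M_2$, and Lemma~\ref{lem:hide} completes the proof.
\end{proof}

\begin{proposition}\label{prop:wide}
Let $Q$ be any poset of up-width at least $k\geq2$. Every constant ratio below $\frac{2k}{k+1}$ is unattainable when $\succ_1$ is a blow-up of a two-element chain and $\succ_2$ is a blow-up of $Q$.
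\end{proposition}

\begin{proof}
Choose $f_1,\dots,f_k\in Q$ with pairwise incomparable up-sets. For $i\neq j$, choose $e_{ij}\in\Up(f_j)\setminus\Up(f_i)$. Let $g$ be a maximal element of $Q$.

The matroid $M_1$ allows one element of each of the following agents. For each $i\in[k]$, there is a group of $N$ \emph{inner agents}. An inner agent $u$ of group $i$ has an element $x_u$ labelled $g$, and an element $y_{u,j}$ labelled $e_{ij}$ for each $j\neq i$. For each $i$, there are also $N$ \emph{outer agents}, each with a bundle of elements labelled $f_i$. Lastly, there are $h$ \emph{key agents}, each with a bundle of keys labelled $g$. The labels define $\succ_2$. In $\succ_1$, the elements $y_{u,j}$ form the upper level and all other elements form the lower level.

The matroid $M_2$ has $h$ key slots, and two slots $p_u,q_u$ for each inner agent $u$. The elements $y_{u,j}$ may use only $p_u$, and $x_u$ may use only $q_u$. In the reference instance, an element of a bundle may use all key slots and all slots $p_u$.

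Let $A$ be a kernel of the reference instance. If it has no element of an outer agent, then $|A|\leq kN+h$. Otherwise, let $z\in A$ be such an element, labelled $f_j$. Suppose that an inner agent $u$ outside group $j$ holds $x_u$. Then $y_{u,j}$ is not dominated in $M_1$. The slot $p_u$ is either empty or occupied by an element of a bundle, which is $z$ or can be moved to the slot of $z$. So $A-z+y_{u,j}\in\cI_2$. Since $y_{u,j}\succ_2z$, this contradicts the kernel property. Thus at most $N$ slots $q_u$ are occupied. In both cases, $|A|\leq(k+1)N+h$.

In the planted instance, confine the marked keys to the key slots. Confine the marked element of an outer agent with label $f_i$ to the key slots and the slots $p_u$ of group $i$. The marked elements and the elements $x_u$ form a common base $B$ of size $2kN+h$. It dominates the whole lower level of $\succ_1$ in $M_1$. If $u$ is in group $i$, then $y_{u,j}$ is spanned in $M_2$ by the marked keys and the marked elements of the outer agents with label $f_i$. As $e_{ij}\not\succ f_i$ and $e_{ij}\not\succ g$, it is dominated. Hence $B$ is a kernel.

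Consider a set that is independent in the reference $M_2$ and has at most $h$ marked elements. Its elements from bundles can be rearranged so that the marked ones occupy key slots. It is therefore independent in the planted $M_2$. The result follows from \eqref{eq:marks} and Lemma~\ref{lem:hide}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The first statement follows from Theorem~\ref{thm:main}. Suppose that its assumption fails. If neither class consists of interval orders, then both contain $2+2$, and Proposition~\ref{prop:two} applies. Otherwise, we may assume that $\cP_1$ consists of interval orders and that $\cP_2$ has unbounded up-width. Since $\cP_1$ contains a two-element chain, Proposition~\ref{prop:wide} applies for every $k$.
\end{proof}

\section{A better ratio for bipartite matchings}\label{sec:marriage}

Let $G=(U,W;E)$ be a bipartite multigraph in which each vertex $v$ has a partial order $\succ_v$ on its set $\delta(v)$ of incident edges. The stable matchings are the kernels of the two associated partition matroids. The linear relaxation considered in \cite{CKY} maximizes $p(E)$ over all $p\in\mathbb R_{\geq0}^E$ such that
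\begin{align}
p(\delta(v))&\leq1&&\text{for every vertex }v,\label{lp1}\\
p\bigl((\delta(u)\setminus\Dn_u(e))\cup(\delta(w)\setminus\Dn_w(e))\bigr)&\geq1&&\text{for every edge $e$ with ends }u,w.\label{lp2}
\end{align}
It is shown there that the integrality gap is at most $1.5$ for interval orders. The next theorem extends this. Its assumption on $W$ holds in particular for orders of up-width at most $k$.

\begin{theorem}\label{thm:marriage}
Suppose that the vertices of $U$ have interval orders, and that no vertex of $W$ has $k+1$ mutually incomparable two-element chains in its order. Then one can find in polynomial time a stable matching $M$ such that the LP optimum is at most $(2-\frac1{k+1})|M|$. The supremum of the integrality gap over these instances is $2-\frac1{k+1}$.
\end{theorem}

\begin{proof}
Let $p$ be an optimal LP solution. Replace each edge $e$ by copies $x_e,y_e,z_e$, and order the copies at each $u\in U$ as for $\succ_1^*$ in Section~\ref{sec:description}. At $w\in W$, list the $y$-copies along a linear extension of $\succ_w$ in which $p(\Dn_w(e))$ is nonincreasing. One exists because $e\succ_wf$ implies $\Dn_w(e)\supseteq\Dn_w(f)$. Insert each $z_f$ after the last $y_e$ with $e\succ_wf$ and before the next $y$-copy, or before all $y$-copies if there is no such $e$. Append the $x$-copies. Let $M^*$ be a stable matching for these total orders. Its projection $M$ is stable by the proof of Lemma~\ref{lem:stable}.

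For $e\in M$ with ends $u\in U$ and $w\in W$, let $F_u$ and $F_w$ be the sets of edges joining $u$ and $w$, respectively, to unmatched vertices. We claim that
\begin{equation}\label{eq:local}
k\,p(F_u)+p(F_w)\leq k.
\end{equation}
This follows from \eqref{lp1} if one of the sets is empty. Otherwise, the copy of $e$ in $M^*$ precedes $x_f$ at $u$ for every $f\in F_u$, and precedes $z_g$ at $w$ for every $g\in F_w$. This copy must be $y_e$. Consequently $F_u\subseteq\Dn_u(e)$, and $F_w$ is covered by down-sets $\Dn_w(e')$ of weight at most $p(\Dn_w(e))$.

Take an inclusionwise minimal such cover $\Dn_w(e_1),\dots,\Dn_w(e_s)$. By minimality, there are $g_1,\dots,g_s\in F_w$ such that $e_i\succ_wg_j$ exactly when $i=j$. By transitivity, the chains $e_i\succ_wg_i$ are disjoint and mutually incomparable. Hence $s\leq k$ and $p(F_w)\leq k\,p(\Dn_w(e))$. Constraints \eqref{lp1} and \eqref{lp2} give $p(\Dn_u(e))+p(\Dn_w(e))\leq1$, and \eqref{eq:local} follows.

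The edges at matched vertices of $W$ have total weight at most $|M|$. Since $M$ is maximal, every other edge lies in some $F_u$. So $p(E)\leq|M|+\sum_up(F_u)$, and likewise $p(E)\leq|M|+\sum_wp(F_w)$, where the sums run over the matched vertices of $U$ and $W$. Adding $k$ times the first inequality to the second and using \eqref{eq:local}, we obtain $(k+1)p(E)\leq(2k+1)|M|$.

For the lower bound, take vertices $u_1,\dots,u_n\in U$ and $w_1,\dots,w_n\in W$. Join each pair $u_a,w_b$ by $k$ \emph{central} edges, one of each colour in $[k]$. Join each $u_a$ to a new vertex by one \emph{pendant} edge, and each $w_b$ to a new vertex by $k$ pendant edges, one of each colour. The vertex $u_a$ prefers its central edges to its pendant edge. The vertex $w_b$ prefers each of its central edges to its pendant edge of the same colour. There are no other preferences, so the assumptions of the theorem hold.

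A matching that has pendant edges at both some $u_a$ and some $w_b$ is blocked by a central edge. Hence every stable matching has size at most $n$. Now fix $0<\alpha<\frac{k}{k+1}$. Give weight $\alpha$ to the pendant edge at each $u_a$, weight $\alpha/k$ to the pendant edges at each $w_b$, and weight $(1-\alpha)/(kn)$ to the central edges. Then \eqref{lp1} holds, with equality at every $u_a$ and $w_b$, so \eqref{lp2} holds for the pendant edges. For a central edge, the left-hand side of \eqref{lp2} is
\[
(1-\alpha)\Bigl(2-\frac1n\Bigr)+\alpha\,\frac{k-1}{k},
\]
which exceeds $1$ for large $n$. This solution has value $(1+\alpha)n$, and letting $\alpha\to\frac k{k+1}$ completes the proof.
\end{proof}

\end{document}
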